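# Ferromagnetic–nematic order at arbitrarily weak repulsion in an optical flux lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spin-1/2 fermions with contact repulsion in the two lowest bands of the three-beam optical flux lattice. Mean-field theory and small-system diagonalization have indicated a ferromagnetic–nematic phase in this lattice at couplings down to about one tenth of the free-space Stoner value. We prove that the phase exists in the thermodynamic limit, and that the repulsion it requires can be made arbitrarily small. First, we show that in a deep lattice with weak Raman coupling, the overlap between opposite spins is exponentially larger than the tunnelling. Second, we give a Peierls argument that remains valid when the chemical potential lies inside a band. Finally, we obtain nearly saturated magnetic and nematic order at every mean filling in an interval below one, at zero and small positive temperature. The coupling needed falls exponentially with the square root of the lattice depth.

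---

Itinerant ferromagnetism is a long-standing target for cold atomic gases. In free space, the repulsion needed to produce it also drives rapid molecule formation [1,2]. Optical flux lattices (OFLs) [3,4] offer a way to lower that repulsion. In this paper we prove that the three-beam OFL, projected to its two lowest bands, places no positive lower limit on it.

The phase in question breaks a combined spin-flip and rotation symmetry, so it is both ferromagnetic and nematic. Baur and Cooper [5] found it in Hartree–Fock theory, at about a quarter of the free-space Stoner coupling $\tilde g=2\pi$. Davenport and Cooper [6] diagonalized nine particles at filling $\nu=1/4$ and saw partial polarization at about a tenth of that coupling. Neither method establishes long-range order. More recent work on OFLs has concentrated on flat, ideal Chern bands [7,8].

The classic rigorous results on itinerant ferromagnetism use an exactly flat band, a special filling or an infinite repulsion [9–12]. Quantum Pirogov–Sinai theory [13,14] and the recent gapless Peierls argument of Yin and Lucas [15] treat weak quantum perturbations of classical models. Here the chemical potential lies inside a band, and the hopping is comparable to the energy per bond of a domain wall. The Raman coupling also removes spin conservation, so the ordered state is not known explicitly. We therefore compare domains with the unknown equilibrium state itself, and close the argument by continuity.

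Our regime differs from that of Ref. [6]. We need a deep lattice, weak Raman coupling and a filling close to one, and we make no claim about $\nu=1/4$ in the shallow lattice.

## Model

Let $\boldsymbol\kappa_{1,2,3}$ be wave vectors of length $\kappa$ at $120^\circ$ to each other, and set $\boldsymbol\kappa'_1=\boldsymbol\kappa_2-\boldsymbol\kappa_3$ and cyclically. The one-particle Hamiltonian is [4,5]

$$
\begin{aligned}
H_0&=\mathbf p^2/2M+V_{\rm sc}+\boldsymbol\sigma\cdot\mathbf B, &
V_{\rm sc}&=V_0(3\cos^2\theta-1)\sum_j\cos(\boldsymbol\kappa'_j\cdot\mathbf r),\\
B_z&=\sqrt3V_0\sin^2\theta\sum_j\sin(\boldsymbol\kappa'_j\cdot\mathbf r), &
B_x+iB_y&=\epsilon V_0\cos\theta\sum_je^{-i\boldsymbol\kappa_j\cdot\mathbf r}.
\end{aligned}\tag{1}
$$

(Ref. [6] prints $\boldsymbol\kappa'_j$ in the last sum. The proof covers either form.) Lattice translations are symmetries when accompanied by a relative spin phase, which is a cube root of unity. Rotation by $\pi/3$ combined with $\sigma_x$ is also a symmetry, and we call its cube *inversion*.

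We use a torus of $L\times L$ cells, with $L$ divisible by three. Opposite spins interact through $(\tilde g\hbar^2/M)\delta(\mathbf r)$. At small $\epsilon$ the two lowest bands overlap in energy, so we keep both, and call the projected many-body Hamiltonian $H_{\rm 2b}$.

Throughout, a *state* is a density matrix commuting with the particle number $N$. An *equilibrium state* minimizes the grand potential $\langle H_{\rm 2b}-\mu N\rangle-TS$. For $T>0$ it is the Gibbs state, and for $T=0$ it is any ground state or mixture of ground states. The mean filling is $\nu=\langle N\rangle/L^2$.

At $\epsilon=0$ the spins decouple. Let A be the triangular lattice on which all $\boldsymbol\kappa'_j\cdot\mathbf r\equiv-2\pi/3$, and let B be its inversion image. Together they form a honeycomb. With $u_j=-\boldsymbol\kappa'_j\cdot(\mathbf r-\mathbf r_A)$ and $\beta=\sqrt3\cos2\theta$, spin up sees the potential $V_0(W-3)$, where

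$$
W=\sum_j(1-\cos u_j-\beta\sin u_j)
=2\sin^2\theta\sum_j(1-\cos u_j)+\cos2\theta\,\Big|\sum_je^{i\boldsymbol\kappa_j\cdot\mathbf r}\Big|^2 .\tag{2}
$$

For $0<\theta\le\pi/4$ the second form shows that $W\ge0$, with non-degenerate zeros exactly on A. Spin down sees $W(-\mathbf r)$, with wells on B.

Put $\lambda=\sqrt{V_0/E_R}$, where $E_R=\hbar^2\kappa^2/2M$. At $\epsilon=0$, let $-t$ be the Fourier coefficient of the lowest band energy at a shortest lattice vector. Let $\psi_\uparrow,\psi_\downarrow$ be the positive periodic ground states, normalized on one cell. We define

$$
v=\frac13\int_{\rm cell}\psi_\uparrow^2\psi_\downarrow^2\,d^2r,\qquad U=\frac{\tilde g\hbar^2v}{Mt}.\tag{3}
$$

## Ferromagnetic–nematic order

Our order parameters are

$$
m_z=\frac{N_\uparrow-N_\downarrow}{L^2},\qquad
Q=\frac1{L^2}\sum_{\rm atoms}\varphi(\mathbf r),\qquad
\varphi=-\frac2{3\sqrt3}\sum_j\sin(\boldsymbol\kappa'_j\cdot\mathbf r).
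$$

The operator $Q$ is independent of spin and odd under rotation by $\pi/3$. It detects the reduction from six-fold to three-fold symmetry.

**Theorem 1.** *Let $\pi/12\le\theta\le\pi/8$, $U>18$ and $\delta>0$. There is $\nu_*<1$ such that, for each $\nu\in[\nu_*,1)$, there are positive numbers $\lambda_*,y_*,L_*$ and a positive function $\epsilon_*(\lambda)$ with the following property. Suppose that*

$$\lambda\ge\lambda_*,\qquad 0\le\epsilon\le\epsilon_*(\lambda),\qquad 0\le T\le y_*t,\qquad L\ge L_*,$$

*and fix $\tilde g$ by Eq. (3). Then equilibrium states of mean filling $\nu$ exist, and all of them satisfy*

$$\langle m_z^2\rangle,\ \langle Q^2\rangle,\ \langle m_zQ\rangle\ \ge\ 1-\delta .\tag{4}$$

*Moreover, $\tilde g=e^{-(\Delta+o(1))\lambda}$ as $\lambda\to\infty$, with $\Delta=\Delta(\theta)>0$.*

Since $t/v$ is continuous in $\lambda$, every sufficiently small $\tilde g>0$ gives order at a depth $V_0\sim E_R\ln^2(1/\tilde g)$. The range of angles includes the value $\theta=0.3$ of Refs. [5,6].

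The proof passes through a model of spinless fermions on the honeycomb, in which the sublattice represents the spin:

$$
H_*=3(L^2-N)-\sum_{\langle\langle ij\rangle\rangle}(c_i^\dagger c_j+{\rm h.c.})+U\sum_{\langle ij\rangle}n_in_j,
\qquad m=\frac{N_A-N_B}{L^2}.\tag{5}
$$

The hopping joins neighbouring sites of the same sublattice. Call $Y=\sum_XY_X$ *admissible* if:

- each $Y_X$ is Hermitian, conserves $N$, and acts on a set $X$ of at most four cells;
- the terms are covariant under translations, with the sublattice phases described above;
- $Y$ is invariant under inversion.

It need not conserve $m$. We use the norm $\|Y\|_*=\sum_{X\ni0}(1+\operatorname{diam}X)^2\|Y_X\|$, with distances between cells measured in the maximum norm.

**Theorem 2.** *For $U>18$ and $\delta>0$ there are $y>0$ and $L_0$ such that, if $Y$ is admissible, $\|Y\|_*\le y$, $0\le T\le y$ and $L\ge L_0$, every minimizer of $\langle H_*+Y\rangle-TS$ has $\langle m^2\rangle\ge1-\delta$.*

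In Eq. (5) the chemical potential sits at the top of the band. The model is gapless, and a perturbation $Y=\zeta N$ with $\zeta>0$ introduces a finite density of holes.

## Deep-lattice limit

### Tunnelling and overlap exponents

Define the Agmon distance $d_\uparrow(\mathbf r,\mathbf r')=\inf\kappa\int\sqrt W\,|d\mathbf r|$, and let $d_\downarrow$ be its inversion image. Let $d_t$ be the $d_\uparrow$-distance from an A site to the boundary of its Wigner–Seitz hexagon, and put

$$d_v=\min_{\mathbf r,\ i\in A,\ j\in B}\,[d_\uparrow(i,\mathbf r)+d_\downarrow(j,\mathbf r)].$$

**Lemma 1.** *For $\pi/12\le\theta\le\pi/8$ we have $d_v<d_t$.*

*Proof.* Here $\sqrt{3/2}\le\beta\le3/2$. Use polar coordinates $u_j=-2\xi\cos(\phi+2\pi j/3)$, so that $\kappa|\mathbf r-\mathbf r_A|=2\xi/\sqrt3$. The ray $\phi=0$ runs along an AB bond, whose midpoint is at $\xi=\pi/3$. The Wigner–Seitz hexagon contains the disc $\xi\le\pi/\sqrt3$.

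We first show that on this disc $W(\xi,\phi)\ge W(\xi,0)$. The Jacobi–Anger expansion and the inequality $1-\cos nx\le n^2(1-\cos x)$ give

$$
W(\xi,\phi)-W(\xi,0)\ge6(1-\cos3\phi)\Big[\beta J_3(2\xi)-4|J_6(2\xi)|-\tfrac32\sum_{n\ge3}n^2|J_{3n}(2\xi)|\Big].
$$

On the disc, $J_3(2\xi)\ge\xi^3(1-\xi^2/4)/6$ and $|J_n(2\xi)|\le\xi^n/n!$. The bracket is therefore at least $\xi^3(0.0362-0.0332-0.0014)\ge0$.

Along the bond, $W=4\sin^2(\xi/2)P(\xi)$ with $P=2+\cos\xi-\beta\sin\xi$. Set $z=1-\cos(\xi/2)$. Let $I_1$ and $I_2$ be the integrals $\int\sqrt P\,dz$ over $0\le\xi\le\pi/3$ and $\pi/3\le\xi\le\pi/\sqrt3$ respectively. The radial bound, and the choice of the bond midpoint in $d_v$, give

$$d_t\ge\tfrac8{\sqrt3}(I_1+I_2),\qquad d_v\le\tfrac{16}{\sqrt3}I_1 .$$

It remains to show $I_2>I_1$. The function $\sin\xi/(2+\cos\xi)$ increases on our range, so $P_\beta/P_{3/2}$ is non-decreasing in $\xi$. Hence $I_2/I_1$ is smallest at $\beta=3/2$. For that value,

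$$\int P\,dz=-\cos\tfrac\xi2-\tfrac23\cos^3\tfrac\xi2-\sin^3\tfrac\xi2 .$$

On the first interval, $\int dz<0.134$ and $\int P\,dz<0.243$, so Cauchy–Schwarz gives $I_1<0.181$. On the second, $\int dz>0.249$, $\int P\,dz>0.163$ and $0.55\le\sqrt P\le1.1$. The last bound implies $\sqrt P\ge(P+0.605)/1.65$, so $I_2>0.190$. ∎

### Effective Hamiltonian

We use three standard semiclassical results. They apply to a smooth periodic $W\ge0$ with one non-degenerate zero per cell, as $\lambda\to\infty$.

1. The lowest band is isolated and lies $O(\lambda)E_R$ above the potential minimum. Its width is $E_Re^{-(d+o(1))\lambda}$, where $d$ is the least Agmon distance between distinct wells [16].
2. The periodic ground state obeys $\lambda^{-1}\ln\psi_\uparrow(\mathbf r)\to-\min_id_\uparrow(i,\mathbf r)$ uniformly [16,17].
3. For each small $\alpha>0$, the band has an orthonormal basis of translates $w_i$ of a real function, with $|w_i|+|\nabla w_i|\le C_\alpha e^{\alpha\lambda-(1-\alpha)\lambda d_\uparrow(i,\mathbf r)}$ [18,19]. This pointwise form follows from the weighted $L^2$ estimates by elliptic regularity.

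Choose the sign so that $\sum_iw_i=\psi_\uparrow$. For spin down take the inversion images $w_j$, $j\in B$.

**Lemma 2.** *Fix $\theta$ as in Lemma 1, $U>0$ and $y'>0$. For large $\lambda$, and then small $\epsilon$, there is a Wannier basis in which*

$$H_{\rm 2b}-\mu N=t\,(H_*+\zeta N+Y')-3tL^2,\tag{6}$$

*where $Y'$ is admissible and $\|Y'\|_*\le y'$, uniformly in $L$. Here $\zeta=3-(\mu-\bar E)/t$, and $\bar E$ is the mean band energy at $\epsilon=0$. Furthermore,*

$$t=E_Re^{-(2d_t+o(1))\lambda},\qquad v=\kappa^2e^{-(2d_v+o(1))\lambda}.\tag{7}$$

*Proof.* Begin with $\epsilon=0$, on the plane.

*Hopping.* The potential is symmetric under permutations of the $u_j$ and under translations. Every edge of a Wigner–Seitz hexagon therefore lies on a mirror line, and the six edges are equivalent. Reflecting a shortest path to an edge shows that neighbouring A wells are at distance exactly $2d_t$.

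The hexagons of any other pair of wells are separated. Their Agmon distance exceeds $2d_t$ by a fixed amount, and grows at least linearly with separation. By result 3, with $\alpha$ small, the corresponding hopping terms have total $\|\cdot\|_*$-norm at most $E_Re^{-(2d_t+c)\lambda}$ for some $c>0$. Result 1 then gives Eq. (7) for $|t|$, so these terms are $o(|t|)$. The band minimum of a scalar Schrödinger operator is at zero momentum, and hence $t>0$.

*Interaction.* The matrix elements are the integrals $\int(w_iw_j)(w_{i'}w_{j'})$ with $i,i'\in A$ and $j,j'\in B$. The open Wigner–Seitz hexagons of $i$ and $j$ meet only if these sites are nearest neighbours, and then in a rhombus. The rhombi tile the plane, three per cell, and are equivalent by symmetry.

Split $w_iw_j=f_{ij}+r_{ij}$, where $f_{ij}$ is the restriction to the rhombus, or zero if there is none. The $f_{ij}$ have disjoint supports and are $O(e^{-(d_v-O(\alpha))\lambda})$. On the support of $r_{ij}$, at least one of the two Agmon distances is at least $d_t$. Thus $r_{ij}=O(e^{-(d_t-O(\alpha))\lambda})$, with summable exponential decay away from $i$ and $j$.

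Up to terms of norm $O(e^{-(d_v+d_t-O(\alpha))\lambda})$, the interaction is therefore $\tilde g\hbar^2/M$ times $\sum_{\langle ij\rangle}n_in_j\int f_{ij}^2$. Since $\psi_\uparrow\psi_\downarrow=\sum_{ij}w_iw_j$, each $\int f_{ij}^2$ equals $v$ to the same accuracy. Result 2 gives Eq. (7) for $v$. By Lemma 1, the error is $o(v)$ once $\alpha$ is small.

*Raman coupling.* Now fix $\lambda$, and let $\mathcal P_\epsilon$ project on the two lowest bands. The spinors $\mathcal P_\epsilon(\mathcal P_0\mathcal P_\epsilon\mathcal P_0)^{-1/2}w_i$ form an orthonormal basis with the same translation and inversion properties as the $w_i$. The Raman term is a bounded multiplication operator. By the resolvent formula for $\mathcal P_\epsilon$ and the Combes–Thomas estimate [20], these spinors tend to $w_i$ in an exponentially weighted $H^2$ norm as $\epsilon\to0$. All one- and two-body terms consequently converge in $\|\cdot\|_*$. Periodizing on the torus does not increase this norm. ∎

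Equations (3) and (7) give the last assertion of Theorem 1, with $\Delta=2(d_t-d_v)$.

## Stability of the ordered phase

We now prove Theorem 2. In this section the positive constants $c,C,c_0,C_1,\dots$ depend only on $U$. Let $|+\rangle$ and $|-\rangle$ be the configurations with exactly the A sites, or exactly the B sites, filled.

### Energy of a domain wall

As in Refs. [10,21], we split the Hamiltonian into positive local terms. For a hexagonal face $p$ of the honeycomb, let $F_A$ and $F_B$ be the sums of $c_i$ over its three A sites and its three B sites. Then

$$H_*=\sum_ph_p,\qquad h_p=3-F_A^\dagger F_A-F_B^\dagger F_B+u\sum_{\langle ij\rangle\subset p}n_in_j,\qquad u=U/2 .$$

A face has *type* $+$ if it contains A particles and no B particles, and type $-$ in the reverse case. It has type $0$ if it is empty or contains both. The operator $h_p$ conserves the type of $p$. On type $+$ it equals $F_AF_A^\dagger\ge0$, and on type $-$ it equals $F_BF_B^\dagger$.

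On type $0$ it is strictly positive. An empty face has energy $3$. A mixed face with three or more particles contains an occupied bond, so $h_p\ge u-3$. For one particle of each kind, three-fold rotation splits the nine states into three blocks of the form $D-u|o\rangle\langle o|$. Here $|o\rangle=(1,1,1)/\sqrt3$ describes particles on opposite corners, and

$$D=\operatorname{diag}(u-3,u+3,u+3)\quad\text{or}\quad D=\operatorname{diag}(u,u,u+3).$$

For $u>3$, such a block is positive definite exactly when $(u/3)\operatorname{Tr}D^{-1}<1$. This always holds in the second case, and holds in the first when $u>9$. That is the origin of the condition $U>18$.

Call two adjacent faces $p,p'$ a *wall* unless both have type $+$ or both have type $-$. We claim that

$$h_p+h_{p'}\ge c\,\mathbb 1(p,p'\text{ form a wall}).\tag{8}$$

A zero mode of the left side has no component in which either face has type $0$. Fix all B occupations so that $p$ has no B particle and $p'$ has at least one, and let $\Psi'$ be that component of the zero mode. Then $F_A^\dagger\Psi'=0$ on $p$. The shared A site $i$ is empty, because $p'$ is not mixed. Therefore $\Psi'=\{c_i,F_A^\dagger\}\Psi'=0$. The same holds with $p$ and $p'$ exchanged, and Eq. (8) follows by finite dimensionality.

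We choose rhombic unit cells with corners at the face centres, so each face involves a $2\times2$ group of cells. For a rectangle $R$ of cells, let $h(R)$ be the sum of $h_p$ over the faces inside it. Let $m_R$ be the value of $N_A-N_B$ in $R$, divided by its number of cells $|R|$.

**Lemma 3.** *For $0<\eta<1/2$, all sufficiently large $\ell$ (depending on $\eta$), and rectangles with sides between $3\ell$ and $3\ell+3$,*

$$h(R)\ge9c_0\sqrt\eta\,\ell\ \mathbb 1(|m_R|\le1-\eta).\tag{9}$$

*Proof.* First consider a square of side $n=\lceil16/\eta\rceil$. Its $(n-1)^2$ faces cover all its sites except one A and one B. By Eq. (8), a zero mode is the sum of an all-$+$ and an all-$-$ component. The first is annihilated by every $F_A^\dagger$. These operators create linearly independent orbitals, since in lexicographic order each face brings a new A site. Thus $N_A\ge(n-1)^2$ and $N_B\le1$. The other component is similar.

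It follows that the energy of the square is at least $\gamma_\eta\mathbb 1(|m_{\rm square}|<1-\eta/8)$, for some $\gamma_\eta>0$. Tile all but a fraction $\eta/8$ of $R$ by such squares. Let $n_s$ count those with $|m_{\rm square}|<1-\eta/8$, and let $n_w$ count the walls in $R$. Then

$$h(R)\ge c\,n_w+\tfrac12\gamma_\eta n_s .$$

The right side is diagonal in the occupation basis.

Suppose $n_w\le c_1\sqrt\eta\,\ell$. The set of faces of type $+$ has edge boundary at most $n_w$, as does the set of type $-$, and at most $2n_w$ faces have type $0$. For small $c_1$, the isoperimetric inequality in a rectangular grid shows that all but $Cn_w^2$ faces have one type, say $+$. Then $N_B\le Cn_w^2+1\le\eta|R|/8$.

If, in addition, $n_s$ is at most a fraction $\eta/8$ of the squares, then $N_A+N_B\ge(1-\eta/8)^3|R|$. These two bounds give $m_R\ge1-5\eta/8$.

Hence $|m_R|\le1-\eta$ forces either $n_w>c_1\sqrt\eta\,\ell$ or $n_s\ge c\eta\ell^2/n^2$. For large $\ell$, either implies Eq. (9). ∎

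The square root in Eq. (9) matters. Joining two nearly ordered states will cost only $O(\eta\ell)$ per length $\ell$.

### Reference states

We interpolate to a classical model. Let $\Pi_p$ project on the two configurations of face $p$ that agree with $|\pm\rangle$, and set

$$h_p^\tau=(1-\tau)h_p+\tau\|h_p\|(1-\Pi_p),\qquad H=\sum_ph_p^\tau+(1-\tau)Y,\qquad0\le\tau\le1 .$$

Let $q_x^\pm=1\mp(n_{Ax}-n_{Bx})$ count the sites of cell $x$ that differ from $|\pm\rangle$. Since $h_p\Pi_p=0$,

$$h_p\le h_p^\tau\le C\sum_{x\in p}q_x^\pm .\tag{10}$$

Write $\Omega(\Phi)=\Phi(H)-TS(\Phi)$ for a state $\Phi$, and $\Omega_0$ for its minimum.

It suffices to treat small $\delta$. We put $\eta=\delta/100$, take $\ell$ large depending on $\eta$, and set $y=\ell^{-2}$ and $L_0=\ell^2$. We shall prove the following for all $(\tau,T)\in[0,1]\times[0,y]$.

> **(∗)** If some equilibrium state has $\langle m^2\rangle\ge1-\delta$, then every equilibrium state has $\langle m^2\rangle\ge1-\delta/2$.

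We first need a bound on the cost of filtering a state. Let $\rho$ be an equilibrium state and $K$ a Hermitian, number-conserving operator. Put $Z=\operatorname{Tr}\rho K^2$ and $\Phi=K\rho K/Z$. Then

$$\Omega(\Phi)-\Omega_0\le Z^{-1}\operatorname{Tr}\big(\rho K[H,K]\big)+T\ln(\|K\|^2/Z).\tag{11}$$

To see this, note that $\Phi'=\rho^{1/2}K^2\rho^{1/2}/Z$ has the same spectrum, and so the same entropy, as $\Phi$. Since $[\rho,H]=0$, the first term on the right is $\Phi(H)-\Phi'(H)$. For $T>0$, the difference $\Omega(\Phi')-\Omega_0$ is $T$ times the relative entropy of $\Phi'$ with respect to $\rho$. This is bounded by the second term because $\Phi'\le\|K\|^2\rho/Z$. For $T=0$, $\Phi'$ is itself a ground state.

Now take the state in the hypothesis of (∗) and average it over translations and inversion. Following Horsch and von der Linden [22] and Koma and Tasaki [23], filter it with $K=1\pm m$. Odd moments of $m$ vanish, so $Z=1+\langle m^2\rangle$. Also $\|[H,m]\|\le C$. The resulting states $\omega_\pm$ are translation invariant and satisfy

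$$\Omega(\omega_\pm)\le\Omega_0+C,\qquad
\omega_\pm(q_x^\pm)=\frac{1-\langle m^2\rangle}{1+\langle m^2\rangle}\le\delta .\tag{12}$$

### Free energy of a contour

Divide the torus into an $L'\times L'$ array of blocks with sides $\ell$ or $\ell+1$. Two blocks *touch* if they share an edge or a corner. The *box* of a block $b$ is the $3\times3$ group of blocks centred on it, and $m_b$ denotes $m_R$ for this box.

A *contour* is a set $\Gamma$ of $n\ge1$ blocks, together with signs $s_b=\pm$ on the other blocks, such that touching blocks outside $\Gamma$ have equal signs. Its *rim* $\partial\Gamma$ consists of the outside blocks that touch $\Gamma$. The signs on the rim determine all the others.

Let $f(m)$ equal $1$ for $|m|\le1-2\eta$ and $0$ for $|m|\ge1-\eta$, with linear interpolation between. Define the diagonal operator

$$G=c_0\sqrt\eta\sum_{b\in\Gamma}f(m_b)-C_1\sum_{b\in\partial\Gamma}(1-s_bm_b).$$

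**Lemma 4.** *Under the hypothesis of (∗), and for a suitable $C_1$, every contour and every state $\Phi$ satisfy*

$$\Omega(\Phi)-\Omega_0\ge\ell\,\Phi(G)-C\eta\ell n .\tag{13}$$

*Proof.* Share each term of $H$ equally among its cells, and let $H(R)$ be the total share of a set of cells $R$. Put $\Omega_R(\Phi)=\Phi(H(R))-TS(\Phi|_R)$. A translation-invariant state obeys

$$\Omega_R(\omega)\le\Omega(\omega)\,|R|/L^2 .\tag{14}$$

The energy part is an equality. The entropy part is Shearer's inequality [24], proved as follows. Order all the cells. By strong subadditivity, which holds for fermions [25], $S(\omega|_R)$ is at least the sum over $x\in R$ of the entropy of $x$ conditioned on all earlier cells. Averaging over translates of $R$ gives $S(\omega|_R)\ge S(\omega)|R|/L^2$.

For $1\le r\le\ell-1$, let $R_0$ consist of the cells within distance $r$ of $\Gamma\cup\partial\Gamma$. Then $|R_0|\le C\ell^2n$. Divide the remaining cells into $R_+$ and $R_-$ according to their signs. These two sets do not touch.

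Consider the trial states $\Theta_\pm=\Phi|_{R_\pm}\otimes\omega_\pm|_{R_\pm^c}$. These products are well defined because both factors conserve particle number. Call a term of $H$ *cut* if it meets both $R_\pm$ and its complement. Since $h_p^\tau\ge0$,

$$\Omega_0\le\Omega(\Theta_\pm)\le\Omega_{R_\pm}(\Phi)+\Omega_{R_\pm^c}(\omega_\pm)+E_\pm,\qquad
E_\pm=\sum_{p\ \rm cut}\Theta_\pm(h_p^\tau)+2\sum_{X\ \rm cut}\|Y_X\| .$$

Equations (12) and (14) then give

$$\Omega_{R_\pm}(\Phi)\ge\Omega_0|R_\pm|/L^2-E_\pm-C .$$

By subadditivity, $\Omega(\Phi)\ge\Omega_{R_+}(\Phi)+\Omega_{R_-}(\Phi)+\Omega_{R_0}(\Phi)$. The entropy of $R_0$ is at most $|R_0|\ln4$, and the trial state $|+\rangle$ shows that $\Omega_0\le yL^2$. Therefore

$$\Omega(\Phi)-\Omega_0\ge\sum_{p\subset R_0}\Phi(h_p)-E_+-E_--Cy|R_0|-C.\tag{15}$$

The box of every $b\in\Gamma$ lies in $R_0$, and a face lies in at most nine boxes. By Lemma 3, the first term is at least $c_0\sqrt\eta\,\ell\sum_{b\in\Gamma}\Phi(f(m_b))$.

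A cut set $X$ lies within distance $\operatorname{diam}X$ of $R_0$. Such sets contribute at most $Cy|R_0|\le Cn$ to $E_\pm$.

The cells of a cut face lie at distances $r$ and $r+1$ from $\Gamma\cup\partial\Gamma$. Each of them belongs to the box of a rim block with the same sign $\pm$. Equations (10) and (12) bound the contribution of this face by $C\sum_{x\in p}[\Phi(q_x^\pm)+\delta]$. A face is cut for at most one value of $r$. The average over $r$ of all these contributions is thus at most

$$C_1\ell\sum_{b\in\partial\Gamma}\big[\Phi(1-s_bm_b)+\delta\big].$$

Averaging Eq. (15) over $r$, and using $|\partial\Gamma|\le8n$ and $\eta\ell\ge1$, proves Eq. (13). ∎

### Probability of a contour

Measure all occupation numbers in an arbitrary equilibrium state $\rho$. Call a block *bad* if $|m_b|<1-2\eta$, and *good* otherwise. A contour *occurs* if all its blocks are bad and $s_bm_b\ge1-2\eta$ on its rim.

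We combine an Agmon-type exponential weight with Herbst's argument [26]. For $0\le a\le\eta^2\ell$, let $\Phi_a$ be $\rho$ filtered by $K=e^{aG/2}$. The first term in Eq. (11) equals $\Phi_a(H-KHK^{-1})$.

Only terms of $H$ that meet the boxes of $\Gamma\cup\partial\Gamma$ contribute to this, and their norms sum to at most $C\ell^2n$. For such a term $H_X$, write $G=G'+G''$, where $G'$ is $G$ with the occupations in $X$ set to zero. Then $[G',H_X]=0$ and $\|G''\|\le C/(\eta\ell^2)$, so

$$\|H_X-KH_XK^{-1}\|\le\|H_X\|\big(e^{a\|G''\|}-1\big)\le\|H_X\|\frac{Ca}{\eta\ell^2}.$$

The first term in Eq. (11) is therefore at most $Can/\eta$. The second is at most $2Ta\|G\|\le Can$. Hence $\Omega(\Phi_a)-\Omega_0\le C\eta\ell n$, and Lemma 4 gives

$$\frac{d}{da}\ln\operatorname{Tr}\rho\,e^{aG}=\Phi_a(G)\le C_2\eta n .$$

When the contour occurs, $G\ge(c_0\sqrt\eta-16C_1\eta)n$. For small $\eta$ this exceeds $(C_2+1)\eta n$. Integrating up to $a=\eta^2\ell$ and applying Markov's inequality, we find

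$$\operatorname{Prob}(\text{the contour occurs})\le e^{-\eta^3\ell n}.\tag{16}$$

### Long-range order

What remains is a Peierls count [27] on the torus. Give each block the sign of $m_b$, with $+$ if $m_b=0$. Blocks that share an edge are joined by a *bond*, which is *broken* if their signs differ. Their boxes overlap in at least $60\%$ of their area. For small $\eta$, both ends of a broken bond are therefore bad.

Divide the bad blocks into *clusters*, connected by touching. Each elementary square of blocks has an even number of broken bonds, and their endpoints all belong to one cluster. So the broken bonds of each cluster are dual to closed curves.

Call a cluster *small* if it fits in a square of side $L'/2$, and *large* otherwise. For a small cluster $\Gamma$ there is a sign field $s^\Gamma$ that changes exactly across its broken bonds and equals $+1$ outside its bounding rectangle. The set $\Gamma\cup\partial\Gamma$ is connected by bonds and contains no other broken bonds. On this set the measured signs equal $s^\Gamma$, up to a global sign. Thus $\Gamma$ defines a contour that occurs.

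Let $\tilde s$ be the measured sign field multiplied by all the fields $s^\Gamma$ of small clusters. It changes only across broken bonds of large clusters. Each $s^\Gamma$ is constant on a large cluster together with its rim. That constant is $+1$, because the large cluster does not fit in the bounding rectangle of $\Gamma$. Hence the union of all large clusters, if non-empty, is also a contour that occurs, with signs $\tilde s$.

There are at most $C^n$ connected sets of $n$ blocks through a given block, including the choice of rim signs. Define

$$\varpi=\sum_{n\ge1}4n^2C^ne^{-\eta^3\ell n},$$

which tends to zero as $\ell\to\infty$. By Eq. (16), a given block lies in the bounding rectangle of a small cluster with probability at most $\varpi$. A large cluster has $n>L'/2$, so the number $L'^2$ of possible root blocks is at most $4n^2$. Summing Eq. (16) over unions of large clusters bounds the probability that any is present by $e^\varpi-1$.

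If none is present, $\tilde s$ is constant. All blocks outside the bounding rectangles are then good and have that sign. The boxes cover the torus nine times, so these blocks contribute at most $18\eta$ to $1-\tilde sm=L^{-2}\sum_xq_x^{\tilde s}$. Using $1-m^2\le2(1-|m|)$, we obtain

$$\langle1-m^2\rangle\le36\eta+4\varpi+e^\varpi-1\le\delta/2$$

for large $\ell$. This proves (∗).

Finally, fix $L$ and consider two subsets of the rectangle $[0,1]\times[0,y]$ of parameters $(\tau,T)$. In the first, some equilibrium state has $\langle m^2\rangle\ge1-\delta/2$. In the second, some equilibrium state has $\langle m^2\rangle\le1-\delta$. Both sets are closed, because $\Omega$ is jointly continuous and the state space is compact. By (∗), they are disjoint and cover the rectangle.

The first set contains $(1,0)$, where the ground space is spanned by $|\pm\rangle$. The rectangle is connected, so the second set is empty. Setting $\tau=0$ proves Theorem 2. ∎

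## Filling and signatures of the phase

We now complete the proof of Theorem 1. Take $y$ from Theorem 2 with tolerance $\delta/2$, and set $\zeta_*=y/4$. Apply Lemma 2 with $y'\le y/2$, and let $T\le y't$. Since $\|\zeta N\|_*=2\zeta$, we have $\langle m^2\rangle\ge1-\delta/2$ throughout $0\le\zeta\le\zeta_*$.

With no B particles, $H_*=\sum_{\mathbf k}E_{\mathbf k}(1-n_{\mathbf k})$. Here $E_{\mathbf k}=|1+e^{i\mathbf k\cdot\mathbf a_1}+e^{i\mathbf k\cdot\mathbf a_2}|^2$, and $\mathbf a_{1,2}$ are primitive vectors at $60^\circ$. Use as a trial state the polarized Fermi sea with holes where $E_{\mathbf k}<\zeta$. For an equilibrium state of mean filling $\nu'$, this gives

$$\frac{\langle H_*\rangle}{L^2}+e_L(\zeta)\le\zeta(1-\nu')+4y',\qquad
e_L(\zeta)=\frac1{L^2}\sum_{\mathbf k}\max(\zeta-E_{\mathbf k},0).\tag{17}$$

Since $E_{\mathbf k}$ vanishes at the zone corners, $e_L(\zeta_*)$ has a positive limit $e_*$. Put $\nu_*=1-e_*/(2\zeta_*)$, and fix $\nu\in[\nu_*,1)$.

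For small $y'$ and large $L$, Eq. (17) gives $\nu'<\nu_*$ at $\zeta=\zeta_*$. At $\zeta=0$, a second use of Theorem 2, with tolerance $(1-\nu)/2$, gives $\nu'\ge\langle m^2\rangle>\nu$. The mean filling is monotone in $\zeta$ and takes every intermediate value, allowing mixtures at $T=0$. Equilibrium states of filling $\nu$ therefore exist, and all lie in the ordered window. We take $y_*=y'$.

It remains to replace $m$ by the physical observables. The function $\varphi$ equals $1$ on A, so $(\varphi-1)^2\le CW$. In the lowest spin-up band, $\langle W\rangle=O(1/\lambda)$ by result 1. The corresponding statements hold for spin down with $\varphi=-1$.

Thus, on the two-band space, both $\sigma_z$ and $\varphi$ approach the sublattice sign in operator norm when $\lambda$ is large and $\epsilon$ is then small. Since $N\le2L^2$, the operators $m_z-m$ and $Q-m$ become small in norm on the projected Fock space, uniformly in $L$. This proves Eq. (4). ∎

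The holes in this phase are itinerant. By Eqs. (5) and (17), the hopping energy per cell is at most $-[(3-\zeta)(1-\nu)-4y']t$. For small $y'$, each hole gains nearly the band-edge energy $3t$.

The order also appears in the momentum-space diagnostic of Ref. [6]. Let $O=2L^{-2}\sum_{\mathbf k}S_{\mathbf k}n_{\mathbf k}$. Here $n_{\mathbf k}$ and $S_{\mathbf k}$ are the occupation and spin of the lowest band, with $S_{\mathbf k}=0$ at any band touching. Up to normalization, $\langle O^2\rangle$ is the correlator $\rho_{\rm S}$ of that work.

Apply the construction of Eq. (12) to the given equilibrium state. Since $O$ is translation invariant and odd under inversion,

$$\omega_+(O)=\frac{\langle\{m,O\}\rangle}{1+\langle m^2\rangle}\le\langle O^2\rangle^{1/2}.$$

By Eq. (12), the one-body density matrix of $\omega_+$ is within $\sqrt\delta\,L$ of that of $|+\rangle$ in Hilbert–Schmidt norm. Hence $\omega_+(O)\ge\langle+|O|+\rangle-\sqrt{2\delta}$. As $\epsilon\to0$, the lowest band becomes spin up on half of the zone and spin down on the other half. For small $\epsilon$ and large $L$ we therefore have $\langle O^2\rangle^{1/2}\ge\frac12-\sqrt{2\delta}-o(1)$.

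## Conclusion

For the two-band projection of the three-beam OFL we have proved three things:

1. Ferromagnetic–nematic long-range order exists in the thermodynamic limit, as close to saturation as desired, on an interval of non-integer mean fillings.
2. It survives non-zero Raman coupling and non-zero temperature.
3. It occurs at a contact repulsion that is exponentially small in $\sqrt{V_0/E_R}$, and so below any fixed fraction of the Stoner value.

We have not estimated the width of the filling interval or the allowed Raman coupling. The guaranteed ordering temperature is a fraction of $t$, which is itself exponentially small, so the theorem does not supply practical experimental parameters. It also leaves open whether the holes form a Fermi liquid at the lowest energies, and whether this phase connects to the one seen at $\nu=1/4$ in the shallow lattice.
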